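\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dom}{dom}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Qp}[1]{\llbracket #1\rrbracket}

\title{A direct proof of Boolean completeness for $\mathrm{L}_{\infty\omega}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santiago Su\'arez and Viale proved that the infinitary sequent calculus is complete for $\LL_{\infty\omega}$ with respect to Boolean valued models with the mixing property. Their argument passes through consistency properties, generic extensions and the Boolean valued universe of sets. We give a proof that needs none of these. The truth values are the regular open sets of unprovable sequents, and the individuals are the locally constant functions from dense open sets of such sequents to terms. A single induction identifies truth with provability, and individuals are mixed by taking a union of functions.
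\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and elementary proof of the main theorem of Santiago Su\'arez and Viale \cite[Thm.~3.1]{SV}: a sequent of $\LL_{\infty\omega}$ is provable exactly when it holds in all Boolean valued models with the mixing property. Completeness with respect to arbitrary Boolean valued models goes back to Karp \cite{Karp} and Mansfield \cite{Man72}.

Here is the idea. Order the unprovable sequents by reverse inclusion, and say that $(\Gamma,\Delta)$ forces $\phi$ if $\Gamma\vdash\phi,\Delta$. Let an individual $\tau$ be a term $\tau(p)$ which depends on the sequent $p$, is defined for densely many $p$, and does not change once it is defined. Then, wherever $\tau(p)$ is defined,
\[
p\in\Qp{\phi(\tau)}\quad\text{if and only if}\quad p\text{ forces }\phi(\tau(p)).
\]
Each inductive step in the proof of this equivalence uses the left and the right rule of one logical symbol. The equality laws and completeness are then read off from it, and the mixing property is immediate from the definition of an individual.

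The relation to earlier work is the following.
\begin{itemize}
\item The proof in \cite{SV}, to which the sequel \cite[Thm.~3.10]{SV25} also refers, first checks that unprovability yields a consistency property. One induction shows that a generic filter for it produces a Tarski model in $V[G]$. Names for the elements of that model are then collected into a set. A second induction, using the fullness of $V^{\B}$, computes Boolean values in the resulting structure, whose mixing property is inherited from $V^{\B}$. Our proof has one structure and one induction. The only result it quotes is that the regular open subsets of a partial order form a complete Boolean algebra.
\item Another route is to take the model of Karp or Mansfield and sheafify it, since mixing models correspond to sheaves \cite{FS,PV}. This requires their completeness theorem, a second construction, and a second induction showing that values of $\LL_{\infty\omega}$-formulae are preserved. Here no completeness theorem is presupposed and no preservation lemma is needed. There is also a categorical counterpart of the theorem, for localic Boolean toposes, which Kamsma obtains with the help of Barr's theorem \cite[Thm.~5.11, Cor.~5.12]{Kam}.
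\item The ingredients we use are classical. Variables serve as individuals in the algebraic completeness proof of Rasiowa and Sikorski \cite{RS}. Defining forcing by provability is the method of canonical models, familiar from possibility semantics (see \cite{Hol}) and from semantic proofs of cut elimination (see \cite{Avi}). Locally constant functions on dense open sets are a standard presentation of Boolean powers (cf.\ \cite{Man71}). Our contribution is the observation that the canonical model argument can be run directly on these functions. Mixing then costs only a density argument in the quantifier step and in the equality laws.
\end{itemize}

The material is arranged in this way:
\begin{itemize}
\item Section \ref{sec:logic} fixes the syntax, the semantics and the calculus.
\item Section \ref{sec:main} states the results.
\item Section \ref{sec:forcing} builds the model, and Section \ref{sec:proofs} deduces completeness.
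\item The Appendix checks soundness. It also records two side results on infinite strings of quantifiers, which the main proof does not use.
\end{itemize}

\section{The infinitary logic $\LL_{\infty\omega}$}\label{sec:logic}

We work in $\mathsf{ZFC}$, with the definitions of \cite[Section~2]{SV}.

\subsection{Syntax}
A \emph{relational $\omega$-signature} $\LL$ is a set of constants and of relation symbols of finite arity. There is a variable $v_\alpha$ for each ordinal $\alpha$, and a \emph{term} is a variable or a constant. For an infinite cardinal $\kappa$, the set $\LL_{\kappa\omega}$ consists of the formulae in the variables $v_\alpha$, $\alpha<\kappa$, generated from the atomic ones (equalities included) by:
\begin{itemize}
\item negation;
\item conjunction of fewer than $\kappa$ formulae having altogether finitely many free variables;
\item universal quantification over a finite tuple of distinct variables.
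\end{itemize}
The union of these sets is $\LL_{\infty\omega}$. As in the calculus of \cite{SV}, $\bigvee$ and $\exists$ are abbreviations. The notation $\phi(\vec x)$ indicates that the free variables of $\phi$ are among $\vec x$.

\subsection{Boolean valued semantics}
Let $P$ be a partial order. A set $U\subseteq P$ is \emph{open} if it is downward closed. It is \emph{dense below $p$} if every $q\le p$ has some $r\le q$ in $U$, and \emph{dense} if it is dense below every $p$. A finite intersection of dense open sets is dense open. Put
\[
\Reg(U)=\{p\in P: U\text{ is dense below }p\},
\]
and call $U$ \emph{regular} if $U=\Reg(U)$. Every set $\Reg(U)$ is open and regular. The regular sets, ordered by inclusion, form a complete Boolean algebra $\RO(P)$ in which $0=\emptyset$, $1=P$, and
\[
\bigwedge_{i\in I} U_i=\bigcap_{i\in I} U_i,\qquad
\neg U=\{p\in P:\text{no }q\le p\text{ is in }U\};
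\]
see for instance \cite[Section~3.2]{Hol}.

\begin{definition}\label{def:model}
Let $\B$ be a complete Boolean algebra. A \emph{$\B$-valued structure} $\mathcal M$ consists of a non-empty set $M$, an element of $M$ for each constant, and a value $\Qp{R(\vec\tau)}\in\B$ for each relation symbol $R$, equality included, and each tuple $\vec\tau$ from $M$ of the right length. Values are extended to all formulae by
\begin{gather*}
\Qp{\neg\phi(\vec\tau)}=\neg\Qp{\phi(\vec\tau)},\qquad
\Qp{\textstyle\bigwedge\Phi(\vec\tau)}=\bigwedge_{\phi\in\Phi}\Qp{\phi(\vec\tau)},\\
\Qp{\forall\vec y\,\phi(\vec\tau,\vec y)}=\bigwedge_{\vec\sigma\in M^{|\vec y|}}\Qp{\phi(\vec\tau,\vec\sigma)}.
\end{gather*}
The structure is a \emph{$\B$-valued model} if it obeys the \emph{equality laws}
\begin{gather*}
\Qp{\tau=\tau}=1,\qquad \Qp{\tau=\sigma}\le\Qp{\sigma=\tau},\qquad
\Qp{\tau=\sigma}\wedge\Qp{\sigma=\pi}\le\Qp{\tau=\pi},\\
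\bigwedge_i\Qp{\sigma_i=\tau_i}\wedge\Qp{R(\vec\tau)}\le\Qp{R(\vec\sigma)}.
\end{gather*}
It has the \emph{mixing property} if, whenever $A\subseteq\B$ is an antichain and $\tau_a\in M$ for $a\in A$, some $\tau\in M$ satisfies $a\le\Qp{\tau=\tau_a}$ for every $a\in A$.
\end{definition}

Write $\Qp{\phi}_\nu$ for the value of $\phi$ under an assignment $\nu$ of elements of $M$ to variables. For sets of formulae $\Gamma$ and $\Delta$, the relation $\Gamma\models_{\mathrm{BVM}}\Delta$ means that
\[
\bigwedge_{\phi\in\Gamma}\Qp{\phi}_\nu\le\bigvee_{\psi\in\Delta}\Qp{\psi}_\nu
\]
in every Boolean valued model and for every $\nu$. The relation $\Gamma\models_{\mathrm{Sh}}\Delta$ asks this only of models with the mixing property.

\subsection{The proof system}\label{subsec:calculus}
A \emph{sequent} is a pair $(\Gamma,\Delta)$ of sets of formulae, of any size. We write $\Gamma\vdash\Delta$ if it has a (possibly transfinite) derivation from the axioms
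\[
\begin{array}{ll@{\qquad\quad}ll}
\text{Axiom} & \Gamma,\phi\vdash\phi,\Delta & \text{Reflexivity} & \vdash t=t\\[1ex]
\text{Equality 1} & v_\alpha=v_\beta\vdash v_\beta=v_\alpha & \text{Equality 2} & \vec u=\vec t,\ \phi(\vec t)\vdash\phi(\vec u)
\end{array}
\]
by the rules
\[
\begin{array}{lc@{\qquad}lc}
\text{Weakening} & \dfrac{\Gamma\vdash\Delta}{\Gamma,\Gamma'\vdash\Delta,\Delta'} &
\text{Cut} & \dfrac{\Gamma,\phi\vdash\Delta\qquad\Gamma'\vdash\phi,\Delta'}{\Gamma,\Gamma'\vdash\Delta,\Delta'}\\[3ex]
\text{Left }\neg & \dfrac{\Gamma\vdash\phi,\Delta}{\Gamma,\neg\phi\vdash\Delta} &
\text{Right }\neg & \dfrac{\Gamma,\phi\vdash\Delta}{\Gamma\vdash\neg\phi,\Delta}\\[3ex]
\text{Left }\bigwedge & \dfrac{\Gamma,\Phi\vdash\Delta}{\Gamma,\bigwedge\Phi\vdash\Delta} &
\text{Right }\bigwedge & \dfrac{\Gamma\vdash\phi,\Delta\quad\text{for all }\phi\in\Phi}{\Gamma\vdash\bigwedge\Phi,\Delta}\\[3ex]
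\text{Left }\forall & \dfrac{\Gamma,\phi(\vec t/\vec v)\vdash\Delta}{\Gamma,\forall\vec v\,\phi\vdash\Delta} &
\text{Right }\forall & \dfrac{\Gamma\vdash\phi(\vec w/\vec v),\Delta}{\Gamma\vdash\forall\vec v\,\phi,\Delta}\\[3ex]
\text{Substitution} & \dfrac{\Gamma\vdash\Delta}{\Gamma(\vec w/\vec v)\vdash\Delta(\vec w/\vec v)} & &
\end{array}
\]
Here $\vec v,\vec w$ are strings of variables (of any length in Substitution), $\vec t,\vec u$ are strings of terms, and $\vec u=\vec t$ is the set of equations $u_i=t_i$. Substitutions must not capture variables. In Right $\forall$ the variables $\vec w$ are distinct and are not free in $\Gamma\cup\Delta\cup\{\phi\}$.

The sequents that correspond to the four equality laws are provable for all terms:
\begin{equation}\label{eq:equality}
\vdash t=t,\qquad t=u\vdash u=t,\qquad t=u,\,u=s\vdash t=s,\qquad \vec u=\vec t,\,R(\vec t)\vdash R(\vec u).
\end{equation}
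The last two are cases of Equality 2. So is $t=u,\,u=u\vdash u=t$, which gives the second by Reflexivity and Cut.

\begin{remark}
Reflexivity is not displayed among the rules in \cite{SV}, but it is tacitly used there and is listed in \cite{SV25}. It cannot be omitted, since all the other axioms and rules remain sound when $=$ is read as the empty relation.

It does not matter whether derivations may pass through $\LL_{\infty\infty}$-formulae, as they may in \cite{SV}. Our completeness proof applies the rules only to $\LL_{\infty\omega}$-formulae, while the soundness proof covers $\LL_{\infty\infty}$.
\end{remark}

\section{Main results}\label{sec:main}

\begin{theorem}[Boolean Completeness, {\cite[Thm.~3.1]{SV}}]\label{thm:main}
For a relational $\omega$-signature $\LL$ and any sets $T,S$ of $\LL_{\infty\omega}$-formulae, these statements are equivalent:
\begin{enumerate}
\item $T\models_{\mathrm{Sh}}S$;
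\item $T\models_{\mathrm{BVM}}S$;
\item $T\vdash S$.
\end{enumerate}
\end{theorem}

The substance is in the implication from (1) to (3). We obtain it with a countermodel that depends only on the signature and on a bound for the size of the sequent.

\begin{theorem}\label{thm:canonical}
For every infinite cardinal $\kappa$ there are a Boolean valued model $\mathcal M_\kappa$ with the mixing property and an assignment $\nu$ such that
\[
\bigwedge_{\phi\in T}\Qp{\phi}_\nu\not\le\bigvee_{\psi\in S}\Qp{\psi}_\nu
\]
whenever $T,S\subseteq\LL_{\kappa\omega}$ have size less than $\kappa$ and $T\nvdash S$.
\end{theorem}

\section{Forcing with unprovable sequents}\label{sec:forcing}

Fix an infinite cardinal $\kappa$. We call the variables $w_\alpha=v_{\kappa+\alpha}$, for $\alpha<\kappa$, \emph{parameters}. They do not occur in $\LL_{\kappa\omega}$, so substituting them in its formulae never causes capture. Let $D$ be the set of all parameters and constants. An \emph{instance} is a formula $\phi(\vec t)$ with $\phi(\vec x)\in\LL_{\kappa\omega}$ and $\vec t$ a finite tuple from $D$.

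\begin{definition}
A \emph{condition} is a pair $p=(\Gamma_p,\Delta_p)$ of sets of instances, both of size less than $\kappa$, such that $\Gamma_p\nvdash\Delta_p$. The set $P$ of conditions is ordered by letting $q\le p$ if $\Gamma_q\supseteq\Gamma_p$ and $\Delta_q\supseteq\Delta_p$. We say that $p$ \emph{forces} $\phi$, and write $p\Vdash\phi$, if
\[
\Gamma_p\vdash\phi,\Delta_p.
\]
\end{definition}

\begin{fact}\label{fac:basic}
Let $p$ be a condition and let $\phi,\phi_1,\dots,\phi_n$ be instances, $n\geq0$.
\begin{enumerate}[(a)]
\item $p$ forces every member of $\Gamma_p$, and no $q\le p$ forces a member of $\Delta_p$.
\item If $p\Vdash\phi$, then every $q\le p$ forces $\phi$.
\item If the conditions forcing $\phi$ are dense below $p$, then $p\Vdash\phi$.
\item If $p$ forces $\phi_1,\dots,\phi_n$, and $\phi_1,\dots,\phi_n\vdash\phi$, then $p\Vdash\phi$.
\end{enumerate}
\end{fact}

\begin{proof}
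The first half of (a) is the Axiom. For the second, if $\psi\in\Delta_p\subseteq\Delta_q$, then $q\Vdash\psi$ would say that $\Gamma_q\vdash\Delta_q$. Item (b) is Weakening. For (c), if $p\nVdash\phi$, then $(\Gamma_p,\Delta_p\cup\{\phi\})$ is a condition below $p$, and by (a) nothing below it forces $\phi$. Item (d) follows by $n$ cuts and Weakening.
\end{proof}

\begin{definition}\label{def:canonical}
A \emph{name} is a function $\tau$ from a dense open subset of $P$ into $D$ such that $\tau(q)=\tau(p)$ whenever $q\le p\in\dom\tau$. For $t\in D$, let $\check t$ be the name with domain $P$ and constant value $t$. For a finite tuple $\vec\tau$ of names, let $\dom\vec\tau$ be the dense open set of conditions $p$ at which all the $\tau_i$ are defined, and let $\vec\tau(p)$ be the tuple of their values.

The $\RO(P)$-valued structure $\mathcal M_\kappa$ has the set of all names as its domain and interprets each constant $c$ by $\check c$. For each relation symbol $R$, equality included,
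\[
\Qp{R(\vec\tau)}=\Reg\bigl(\{p\in\dom\vec\tau: p\Vdash R(\vec\tau(p))\}\bigr).
\]
\end{definition}

\begin{lemma}[Truth Lemma]\label{lem:truth}
Let $\phi(\vec x)\in\LL_{\kappa\omega}$, let $\vec\tau$ be a finite tuple of names assigned to $\vec x$, and let $p\in\dom\vec\tau$. Then
\[
p\in\Qp{\phi(\vec\tau)}\iff p\Vdash\phi(\vec\tau(p)).
\]
\end{lemma}

\begin{proof}
We use induction on $\phi$, for all $\vec\tau$ and $p$ at once. Put $\vec t=\vec\tau(p)$, and note that $\vec\tau(q)=\vec t$ for every $q\le p$.

\begin{description}
\item[Atomic] By definition, $p\in\Qp{\phi(\vec\tau)}$ says that the conditions forcing $\phi(\vec t)$ are dense below $p$. By Fact \ref{fac:basic}(b,c) this is equivalent to $p\Vdash\phi(\vec t)$.

\item[$\neg$] By induction, $p\in\Qp{\neg\psi(\vec\tau)}$ if and only if no $q\le p$ forces $\psi(\vec t)$.

Suppose $p\Vdash\neg\psi(\vec t)$. A condition $q\le p$ forcing $\psi(\vec t)$ would force both formulae, and Left $\neg$ and Cut would give $\Gamma_q\vdash\Delta_q$. So there is no such $q$.

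Suppose $p\nVdash\neg\psi(\vec t)$. By Right $\neg$, the sequent $(\Gamma_p\cup\{\psi(\vec t)\},\Delta_p)$ is unprovable. It is thus a condition below $p$, and it forces $\psi(\vec t)$.

\item[$\bigwedge$] By induction, $p\in\Qp{\bigwedge\Phi(\vec\tau)}$ if and only if $p\Vdash\psi(\vec t)$ for all $\psi\in\Phi$. This implies $p\Vdash\bigwedge\Phi(\vec t)$ by Right $\bigwedge$. The converse follows from Fact \ref{fac:basic}(d), since $\bigwedge\Phi(\vec t)\vdash\psi(\vec t)$ by the Axiom and Left $\bigwedge$.

\item[$\forall$] Let $\phi$ be $\forall\vec y\,\psi(\vec x,\vec y)$. Dropping from $\vec x$ variables which are not free in $\phi$, we may take $\vec x$ and $\vec y$ disjoint.

Suppose $p\in\Qp{\phi(\vec\tau)}$. Fewer than $\kappa$ parameters occur in $p$ or in $\vec t$, so we can choose distinct parameters $\vec w$, one for each variable in $\vec y$, occurring in neither. Their names $\check w_i$ are defined at $p$. The induction hypothesis, with these names assigned to $\vec y$, gives $p\Vdash\psi(\vec t,\vec w)$. By Right $\forall$, $p\Vdash\phi(\vec t)$.

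Suppose $p\Vdash\phi(\vec t)$, and assign any names $\vec\sigma$ to $\vec y$. Let $q\le p$ be in $\dom\vec\sigma$. The Axiom and Left $\forall$ give $\phi(\vec t)\vdash\psi(\vec t,\vec\sigma(q))$, so $q\Vdash\psi(\vec t,\vec\sigma(q))$ by Fact \ref{fac:basic}(b,d). By induction $q\in\Qp{\psi(\vec\tau,\vec\sigma)}$. Such $q$ are dense below $p$, so $p$ belongs to the regular set $\Qp{\psi(\vec\tau,\vec\sigma)}$. As $\vec\sigma$ was arbitrary, $p\in\Qp{\phi(\vec\tau)}$.\qedhere
\end{description}
\end{proof}

\begin{proposition}\label{prop:mixing}
$\mathcal M_\kappa$ is a Boolean valued model with the mixing property.
\end{proposition}

\begin{proof}
Take one of the equality laws, let $\vec\tau$ list the names in it, and let $p$ belong to its left side. Every $q\le p$ in $\dom\vec\tau$ also belongs to the left side. By the Truth Lemma and Fact \ref{fac:basic}(d), applied to the matching sequent in \eqref{eq:equality}, $q$ belongs to the right side. Such $q$ are dense below $p$, so $p$ belongs to the right side as well.

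Now let $A\subseteq\RO(P)$ be an antichain, so that its members are pairwise disjoint open sets, and let $\tau_a$ be a name for each $a\in A$. Let $N$ be the set of conditions with no element of $\bigcup A$ below them. The sets $a\cap\dom\tau_a$, for $a\in A$, together with $N$, are open and pairwise disjoint, and their union is dense. Hence
\[
\tau=(\check w_0\restriction N)\ \cup\ \bigcup_{a\in A}\tau_a\restriction(a\cap\dom\tau_a)
\]
is a name. By Reflexivity, each $q\in a\cap\dom\tau_a$ forces $\tau(q)=\tau_a(q)$. These $q$ are dense below every element of $a$, so $a\subseteq\Qp{\tau=\tau_a}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Thm.~\ref{thm:canonical}}
\begin{proof}
By Proposition \ref{prop:mixing}, $\mathcal M_\kappa$ is a model with the mixing property. Let $\nu(v_\alpha)=\check w_\alpha$ for $\alpha<\kappa$. For $\phi\in\LL_{\kappa\omega}$, let $\phi^*$ be the instance obtained by replacing each free $v_\alpha$ with $w_\alpha$. The Truth Lemma gives
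\[
\Qp{\phi}_\nu=\{p\in P:p\Vdash\phi^*\}.
\]
Let $T,S\subseteq\LL_{\kappa\omega}$ have size less than $\kappa$, with $T\nvdash S$. Then $p=(T^*,S^*)$ is a condition, because Substitution would turn $T^*\vdash S^*$ into $T\vdash S$. By Fact \ref{fac:basic}(a), $p\in\Qp{\phi}_\nu$ for all $\phi\in T$ and $p\in\neg\Qp{\psi}_\nu$ for all $\psi\in S$. Thus
\[
p\in\bigwedge_{\phi\in T}\Qp{\phi}_\nu\wedge\neg\bigvee_{\psi\in S}\Qp{\psi}_\nu,
\]
so this element of $\RO(P)$ is not $0$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
\begin{proof}
The implication from (3) to (2) is soundness, the routine check of which is in Section \ref{subsec:sound}. The implication from (2) to (1) is trivial. If (3) fails, choose an infinite $\kappa>|T\cup S|$ with $T\cup S\subseteq\LL_{\kappa\omega}$. Thm.~\ref{thm:canonical} then shows that (1) fails.
\end{proof}

\begin{remark}
The arguments of Section \ref{sec:forcing} only pass from a condition to conditions below it, so they apply unchanged to $\{q\in P:q\le(T^*,S^*)\}$. In the mixing model obtained from this order, $\nu$ gives value $1$ to every member of $T$ and value $0$ to every member of $S$.
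\end{remark}

\section{Appendix}

Here we also consider the logics $\LL_{\kappa\lambda}$, in which quantified strings and sets of free variables have size less than $\lambda$, and their union $\LL_{\infty\infty}$. Relation symbols may now have infinite arity. The definitions of the semantics and of the calculus are unchanged.

\subsection{Soundness}\label{subsec:sound}

\begin{fact}\label{fac:sound}
For sets $\Gamma,\Delta$ of $\LL_{\infty\infty}$-formulae, $\Gamma\vdash\Delta$ implies $\Gamma\models_{\mathrm{BVM}}\Delta$.
\end{fact}

\begin{proof}
Fix a $\B$-valued model. Two statements hold by induction on $\phi$:
\begin{enumerate}[(i)]
\item $\Qp{\phi}_\nu$ depends only on the values of $\nu$ at the free variables of $\phi$, and $\Qp{\phi(\vec t/\vec v)}_\nu=\Qp{\phi}_{\nu[\vec v\mapsto\vec\tau]}$, where $\vec\tau$ lists the values of $\vec t$ under $\nu$.
\item If $b\le\Qp{\sigma_i=\tau_i}$ for all $i$, then $b\wedge\Qp{\phi(\vec\tau)}=b\wedge\Qp{\phi(\vec\sigma)}$.
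\end{enumerate}
Statement (i) is read off from the recursive clauses. The atomic case of (ii) follows from the equality laws. Its inductive steps hold because $a\mapsto b\wedge a$ is a complete homomorphism onto the algebra of elements below $b$. In the quantifier step one extends both tuples by the same elements.

We show by induction on derivations that, for all $\nu$, the element
\[
e_\nu(\Gamma,\Delta)=\bigwedge_{\phi\in\Gamma}\Qp{\phi}_\nu\wedge\bigwedge_{\psi\in\Delta}\neg\Qp{\psi}_\nu
\]
is $0$. This is clear for the Axiom and Weakening, and it follows from the equality laws and (ii) for the three axioms on equality. The negation rules and Left $\bigwedge$ leave $e_\nu$ unchanged. Substitution and Left $\forall$ are sound by (i). For Cut, the element attached to the conclusion is disjoint from both $\Qp{\phi}_\nu$ and $\neg\Qp{\phi}_\nu$.

For Right $\bigwedge$, the premises give $e_\nu(\Gamma,\Delta)\le\Qp{\phi}_\nu$ for all $\phi\in\Phi$, and we take the infimum. For Right $\forall$, apply the premise to $\nu[\vec w\mapsto\vec\sigma]$. By (i) and the side condition, $e_\nu(\Gamma,\Delta)\le\Qp{\phi}_{\nu[\vec v\mapsto\vec\sigma]}$, and we take the infimum over $\vec\sigma$.
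\end{proof}

\subsection{Infinite strings of quantifiers}

Keeping only the constant names, our argument proves the Karp--Mansfield theorem. It needs no restriction on arities, a point raised as a question at the end of \cite{SV}.

\begin{proposition}\label{prop:inftyinfty}
In any relational signature, possibly with infinite arities, and for any sets $T,S$ of $\LL_{\infty\infty}$-formulae, $T\models_{\mathrm{BVM}}S$ implies $T\vdash S$.
\end{proposition}

\begin{proof}
Choose an infinite regular $\kappa$ above $|T\cup S|$ and all arities, with $T\cup S\subseteq\LL_{\kappa\kappa}$. Repeat Sections \ref{sec:forcing} and \ref{sec:proofs} for $\LL_{\kappa\kappa}$ and tuples of length less than $\kappa$, using only the names $\check t$ and omitting the claim about mixing. Finiteness of tuples was used in three places.
\begin{itemize}
\item The set $\dom\vec\tau$ had to be dense. It is now all of $P$.
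\item The quantifier step needed fresh parameters. By regularity of $\kappa$, fewer than $\kappa$ parameters occur in $p$ or $\vec t$, so $\kappa$ many remain.
\item The last equality law used Fact \ref{fac:basic}(d). This holds also for an infinite set $\Sigma$ of hypotheses: if $p$ forces each member of $\Sigma$ and $\Sigma\vdash\phi$, then $p\Vdash\bigwedge\Sigma$ by Right $\bigwedge$, $\bigwedge\Sigma\vdash\phi$ by Left $\bigwedge$, and one cut gives $p\Vdash\phi$.\qedhere
\end{itemize}
\end{proof}

One cannot add mixing here, as was conjectured in \cite{SV}. A related unpublished example of De Bondt is reported in \cite[Section~2]{SV25}: a Boolean consistent sentence with no Tarski model in any generic extension.

\begin{fact}\label{fac:nomix}
Let $R$ be a unary relation symbol and let $c_n$, $n<\omega$, be constants. The sentence
\[
\theta:\qquad c_0\ne c_1\ \wedge\ \forall(x_n:n<\omega)\,\neg\bigwedge_{n<\omega}\bigl(x_n=c_0\leftrightarrow R(c_n)\bigr)
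\]
has value $1$ in some model over a non-trivial algebra, but in no such model with the mixing property.
\end{fact}

\begin{proof}
Over $\RO(2^{<\omega})$, take the domain $\omega$ with two-valued equality, interpret $c_n$ by $n$, and put $\Qp{R(n)}=\{s:n\in\dom s,\ s(n)=0\}$. For any values of the $x_n$, the $n$-th biconditional has value $\Qp{R(n)}$ or $\neg\Qp{R(n)}$. Both sets contain only sequences of length greater than $n$. So the infinite conjunction has value $0$, and $\Qp{\theta}=1$.

In a mixing model with $\Qp{c_0\ne c_1}=1$, choose $\tau_n$ with $\Qp{R(c_n)}\le\Qp{\tau_n=c_0}$ and $\neg\Qp{R(c_n)}\le\Qp{\tau_n=c_1}$. Then $\Qp{\tau_n=c_0}=\Qp{R(c_n)}$ for all $n$, and so $\Qp{\theta}=0$.
\end{proof}

\section*{Concluding remarks}

The proof shows why completeness for mixing models is specific to $\LL_{\infty\omega}$. A formula of this logic involves finitely many names, and finitely many names are simultaneously defined on a dense set. Infinitely many names need not be simultaneously defined anywhere. For $\LL_{\infty\infty}$ one can keep the Truth Lemma by restricting to constant names, as in Proposition \ref{prop:inftyinfty}. Fact \ref{fac:nomix} shows that the resulting loss of mixing is unavoidable.

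\end{document}
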